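\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[textwidth=16cm]{geometry}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Id}{\mathbb{I}}
\newcommand{\bbA}{\mathbb{A}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
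\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}
\DeclareMathOperator{\sym}{sym}
\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dev}{dev}
\DeclareMathOperator{\Div}{div}

\title{Dimension reduction for electro-elastic plates at finite\\ electric fields, up to the onset of instability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We derive a nonlinear bending theory for thin layered dielectrics from three-dimensional finite electro-elasticity when the electric field is of order one. In this regime the Maxwell stress is comparable to the elastic moduli, the layers carry residual stresses that do not vanish with the thickness, and the energy may be unbounded below. We prove that a nonlinear rigidity estimate with thickness-independent constants holds around a flat equilibrium if and only if the equilibrium is uniformly linearly stable. Under this stability condition we obtain compactness and $\Gamma$-convergence in a fixed neighbourhood in strain, with arbitrary rotations. For a homogeneous neo-Hookean film this covers every voltage below pull-in. Under growth conditions the restriction on the strain is removed for a range of fields independent of the thickness. With a second-gradient term we obtain stable three-dimensional equilibria that converge to minimizers of the plate energy. Finally, we show that saddle points need not exist, either in this model or in the weak-field model of Buryachenko, Glitzky, Liero and Zwicknagl.
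\end{abstract}

\tableofcontents

\section{Introduction}

Friesecke, James and M\"uller \cite{FJM} derived Kirchhoff's bending theory from nonlinear elasticity by $\Gamma$-convergence. Their result has been extended to prestrained and layered plates \cite{Schmidt,BLS,ALL,PG}. In all these works the energy density is minimized pointwise on a well, and the stresses in a plate of thickness $\eps$ are of order $\eps$.

Buryachenko, Glitzky, Liero and Zwicknagl \cite{BGLZ} carried this programme over to electro-elasticity. Their functional is minimized in the deformation and maximized in the electrostatic potential, and they prove that limits of saddle points are saddle points of a plate model. Two questions remain. The first is the existence of saddle points, which they leave open. The second concerns the strength of the field. In \cite{BGLZ} the field is of order $\eps$, so the Maxwell stress is of order $\eps^2$. For a scalar permittivity, which is the frame-indifferent case of their model, the limit problem then decouples \cite[Remark~2.2]{BGLZ}, and the field does not move the plate.

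Dielectric elastomer actuators operate at much larger fields \cite{DO}. The Maxwell stress is comparable to the elastic moduli and stretches the sheet by a finite amount, until the sheet fails by pull-in \cite{ZS} or wrinkles \cite{SCCD}. Reduced models for this regime have been obtained by formal expansion in the thickness, see \cite{FXD}. To our knowledge, no nonlinear bending theory has been derived rigorously for it.

In this paper we give such a derivation. There are three obstacles. First, different layers respond differently to the field, so the flat equilibrium carries a residual stress $\sigma$ of order one. The work of $\sigma$ on a strain of order $\eps$ is a priori much larger than the bending energy. Second, the electrostatic energy is nonlocal and enters at leading order. Third, for standard materials the flat state is only metastable. Its stability is a property of the whole second variation, and it does not come from pointwise minimality of an integrand.

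The main results are stated in Subsection~\ref{ss:main}. They concern a layered plate near a flat equilibrium whose residual stress has zero resultant force and moment. If $\sigma\ne0$, we require the material fibres on the lateral boundary to stay straight. If $\sigma=0$, the edges may be free.
\begin{itemize}
\item Theorem~\ref{thm:rigidity} shows that the excess energy controls the nonlinear strain, uniformly in $\eps$ and on a strain neighbourhood independent of $\eps$, \emph{if and only if} the flat state is uniformly linearly stable.
\item Theorem~\ref{thm:main} gives compactness and $\Gamma$-convergence to a bending energy throughout this stable range. The bending stiffness and the spontaneous curvature depend on the field. Under a global coercivity condition no restriction on the strain is needed. No second-gradient regularization is used.
\item Corollary~\ref{cor:equil} shows that, with a second-gradient term, the three-dimensional Euler--Lagrange system has stable solutions in the whole stable range, and that they converge to minimizers of the plate energy.
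\item Theorem~\ref{thm:nosaddle} answers the existence question of \cite{BGLZ} in the negative. For this reason we first maximize in the potential and then minimize in the deformation. By duality, this is the minimization in deformation and electric displacement for which \v{S}ilhav\'y \cite{Silhavy} developed an existence theory.
\end{itemize}
The first two results appear to be new even for purely elastic plates with finite residual stress.

The closest predecessor of Theorem~\ref{thm:rigidity} is due to Spector and Spector \cite{SS}. For a fixed elastic body, they use geometric rigidity to pass from a positive second variation to local uniqueness in a strain neighbourhood. There the whole body stays close, in the mean, to one rotation. A thin plate with small strain can turn through any angle, so no single linearization is available. The use of null Lagrangians together with rigidity to control a stressed state goes back to work on the Cauchy--Born rule \cite{FT,CDKM}.

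Our proof has two new ingredients. The first is an exact identity that writes the work of $\sigma$ as a sum of frame-indifferent quadratic forms on cells of size $\eps$, each of which annihilates affine maps (Lemmas~\ref{lem:b} and~\ref{lem:family}). This allows a separate linearization on each cell. The linearized displacements do not fit together to a global one, so linear stability cannot be applied to them directly. The second ingredient is a G\aa rding inequality for such families (Proposition~\ref{prop:garding}). It rests on the fact that the part of the strain that does not come from a global displacement varies slowly on the scale $\eps$.

Outline of the paper: Section~\ref{sec:setup} introduces the model, the assumptions and the limit functional. Section~\ref{sec:prelim} contains the localization and the G\aa rding inequality. The main results are stated and proved in Section~\ref{sec:main}. In Section~\ref{sec:examples} we verify the assumptions for laminates and films and discuss saddle points. Section~\ref{sec:concl} comments on the scope of the results, and the appendix collects auxiliary tools.

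\section{Setup for the electro-elastic model at finite fields}\label{sec:setup}

\subsection{Notation}
\begin{itemize}
\item $I=(-\frac12,\frac12)$, $\Omega=\omega\times I$, $x=(x',t)$, and $\av f=\int_If\,dt$. The $L^2$ norms on $\Omega$ and on $Z\subset\Omega$ are $\|\cdot\|$ and $\|\cdot\|_Z$. Repeated Greek indices are summed over $\{1,2\}$.
\item $\nabla_\eps=(\nabla',\eps^{-1}\partial_3)$ and $D=(D',D_3)=\eps\nabla_\eps$. Thus $D$ is the gradient in the variables $X=(x'/\eps,t)$.
\item $e(u)=\sym Du$. A displacement $r$ is \emph{rigid} if $e(r)=0$.
\item $G(y)=\frac12(\nabla_\eps y^\top\nabla_\eps y-\Id)$ is the Green strain.
\item $a\odot b=\sym(a\otimes b)$. The upper left block of $A\in\R^{3\times3}$ is $A_{2\times2}$, and $S^\circ\in\R^{3\times3}$ is $S\in\R^{2\times2}$ extended by zeros.
\item $\cY_0=\{Y\in H^2(\omega;\R^3):\nabla'Y^\top\nabla'Y=\Id,\ \int_\omega Y=0\}$. For $Y\in\cY_0$ we put $\nu_Y=\partial_1Y\times\partial_2Y$, $R_Y=(\nabla'Y|\nu_Y)$ and $\Pi_Y=\nabla'Y^\top\nabla'\nu_Y$.
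\item The constants $c,C>0$ do not depend on $\eps$, which is always assumed small.
\end{itemize}

\subsection{Three-dimensional energy functional}
As in \cite{BGLZ}, we consider $\cF_\eps(y,\varphi)=\cM_\eps(y)-\cE_\eps(y,\varphi)$, now with
\begin{align*}
\cM_\eps(y)&=\int_\Omega W(t,\nabla_\eps y\,M_\eps^{-1})\det M_\eps+\mu|D\nabla_\eps y|^p\,dx,\\
\cE_\eps(y,\varphi)&=\lambda_\eps\int_\Omega\tfrac12\kappa(t,\nabla_\eps y)D\varphi\cdot D\varphi-n(t)\varphi\,dx .
\end{align*}
Here $M_\eps=\Id+\eps B$ with $B\in L^\infty(\Omega;\R^{3\times3})$ is a prestrain, and $n\in L^\infty(I)$ is a fixed charge density. We take $p>3$ and $\mu\ge0$, so the second-gradient term is optional. The coupling constant is $\lambda_\eps=\lambda+\eps\lambda_1$ with $\lambda,\lambda_1\ge0$. The Lagrangian electric field is $-\sqrt{\lambda_\eps}D\varphi$. It is of order one if $\lambda>0$, and of order $\eps^{1/2}$ if $\lambda=0<\lambda_1$.

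Compliant electrodes lie at levels $t_1<\dots<t_N$ in $\overline I$, $N\ge1$. Given $V_i,V_i'\in\R$, let $\cV_\eps$ be the set of $\varphi\in H^1(\Omega)$ with $\varphi=V_i+\eps V_i'$ on $\omega\times\{t_i\}$, and let $\cV$ be the corresponding space with zero values. We study the \emph{reduced energy} and its scaled excess over the flat state $\iota_\eps(x)=(x',\eps t)$:
\[
\cI_\eps(y)=\sup_{\varphi\in\cV_\eps}\cF_\eps(y,\varphi),\qquad
\cJ_\eps(y)=\frac{\cI_\eps(y)-\cI_\eps(\iota_\eps)}{\eps^2}.
\]
The second-gradient part of $\cJ_\eps$ is $\cH_\eps(y)=\mu\eps^{-2}\int_\Omega|D\nabla_\eps y|^p$. We call the data \emph{unperturbed} if $B$, $\lambda_1$, $V_i'$ and $\mu$ all vanish.

\subsection{Assumptions}\label{ss:assu}
\begin{enumerate}[label=(A\arabic*)]
\item $\omega\subset\R^2$ is a bounded convex domain with piecewise $C^1$ boundary.
\item For $\det F>0$, the density $W(t,F)\in[0,\infty)$ and the positive definite tensor $\kappa(t,F)\in\Sym(3)$ are measurable in $t$, continuous in $F$, and invariant under $F\mapsto RF$ for $R\in\SO(3)$. In a neighbourhood of $\SO(3)$ they are bounded in $C^3$ and $\kappa\ge c\,\Id$, uniformly in $t$. The tensor $\kappa_*(t)=\kappa(t,\Id)$ satisfies $\kappa_*e_3=k_*e_3$ with a scalar $k_*(t)$.
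\end{enumerate}
We use square brackets when a frame-indifferent function is regarded as a function of $G=\frac12(F^\top F-\Id)$. Let $\varphi_\eps^*(t)$ minimize $\av{\frac12k_*|\partial_3\varphi|^2-n\varphi}$ under the electrode conditions. By (A2) it also minimizes $\cE_\eps(\iota_\eps,\cdot)$ on $\cV_\eps$. Its derivative has the form $E_\eps=E+\eps E_1$ with $E,E_1\in L^\infty(I)$. The enthalpy at this frozen field is
\[
H_\eps[x,G]=W(t,FM_\eps^{-1})\det M_\eps-\tfrac12\lambda_\eps E_\eps^2\,\kappa_{33}(t,F),
\]
and we define
\[
\sigma(t)=\partial_GH_0[t,0],\qquad Q(t)=\partial_G^2H_0[t,0],\qquad\tau(x)=\partial_\eps\partial_GH_\eps[x,0]\big|_{\eps=0}.
\]
Thus $\sigma\in\Sym(3)$ is the total (elastic plus Maxwell) stress of the flat state, and $Q$ is a bilinear form on $\Sym(3)$.
\begin{enumerate}[label=(A\arabic*),start=3]
\item The flat state is balanced: $\sigma e_3=0$ and $\av\sigma=\av{t\sigma}=0$.
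\item One of the following edge conditions is imposed. \emph{Straight edges:} $\cU$ is the space of $u\in H^1(\Omega;\R^3)$ whose trace on $\partial\omega\times I$ is affine in $t$. \emph{Free edges:} $\sigma=0$ and $\cU=H^1(\Omega;\R^3)$.
\end{enumerate}
We identify $\sigma$ with $\sigma_{2\times2}$. A straight edge is not clamped: its fibres may translate, rotate and stretch. For $\delta\in(0,\infty]$ the admissible deformations are
\[
\cY_\eps^\delta=\Big\{y\in\cU\cap W^{1,4}(\Omega;\R^3):\ \det\nabla y>0\text{ and }|G(y)|\le\delta\text{ a.e.},\ \cM_\eps(y)<\infty,\ \int_\Omega y=0\Big\}.
\]
Additive constants in $y$ play no role, and we adjust them without comment.

\begin{remark}\label{rem:ref}
The reference configuration is the \emph{actuated} flat state, and $W$ need not be minimal at $\Id$. Suppose that data $W_0,\kappa_0$ are given relative to an unloaded configuration, and that the field produces a flat equilibrium with gradient $F_*(t)=\diag(A,b(t))$, where $A\in\R^{2\times2}$ is constant. Taking this state as the reference gives
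\[
W=\frac{W_0(t,FF_*)}{\det F_*},\qquad\kappa=\frac{F_*\kappa_0(t,FF_*)F_*^\top}{\det F_*},
\]
and a dilation normalizes the thickness. So $F_*$ may be far from $\SO(3)$.
\end{remark}

We next describe the linear response of the field to a strain $f\in L^2(\Omega;\Sym(3))$. Put $\Lambda f=E\,(\partial_G\kappa[t,0]f)e_3$. For $\eps>0$ let $T_\eps f=D\psi$, where $\psi\in\cV$ solves
\[
\int_\Omega(\kappa_*D\psi+\Lambda f)\cdot D\zeta\,dx=0\qquad\text{for all }\zeta\in\cV.
\]
Let $T_0f=\partial_3\psi\,e_3$, where $\psi(x',\cdot)\in H^1(I)$ vanishes at the $t_i$ and satisfies $\av{(k_*\partial_3\psi+\Lambda f\cdot e_3)\partial_3\zeta}=0$ for all $\zeta\in H^1(I)$ vanishing at the $t_i$. The operators $T_\eps$, $\eps\ge0$, are uniformly bounded on $L^2$. So are the symmetric forms
\begin{equation}\label{eq:a}
a_\eps(g,f)=\int_\Omega Q(g,f)+\lambda\kappa_*T_\eps g\cdot T_\eps f\,dx=\int_\Omega Q(g,f)-\lambda T_\eps g\cdot\Lambda f\,dx .
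\end{equation}
Our main hypothesis is uniform linear stability.
\begin{enumerate}[label=(S)]
\item There is $c_S>0$ such that for all small $\eps$ and all $u\in\cU$,
\[
a_\eps(e(u),e(u))+\int_\Omega\sigma_{\alpha\beta}D_\alpha u\cdot D_\beta u\,dx\ge c_S\|e(u)\|^2 .
\]
\end{enumerate}
By Lemma~\ref{lem:taylor} below, the left side is the second variation of the unperturbed $\cI_\eps$ at $\iota_\eps$ in the direction $\eps u$. No smallness of $\sigma$ or $\lambda$ is assumed in (S). To allow arbitrarily large strains we use the following stronger condition.
\begin{enumerate}[label=(G)]
\item The function $\Phi=H_0[t,G]-H_0[t,0]-\sigma:G$ satisfies, for all $F$ with $\det F>0$ and all $M$ near $\Id$,
\[
\Phi\ge c_G|G|^2,\qquad W+|\kappa|\le C(1+\Phi),\qquad|W(t,FM)-W(t,F)|\le C|M-\Id|(1+\Phi),
\]
with $c_G>0$. Moreover $C_\omega\|\sigma\|_\infty\le c_G$, where $C_\omega$ is the constant in \eqref{eq:Comega}.
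\end{enumerate}
The constant $C_\omega$ is controlled by the diameter and the inradius of $\omega$.

\subsection{The two-dimensional limit model}
For a strain profile $f\in L^2(I;\Sym(3))$ let $s_f=\av{f_{2\times2}}$ and $K_f=12\av{tf_{2\times2}}$. Let
\[
\cP=\{g=(s+tK)^\circ+c\odot e_3:\ s,K\in\Sym(2),\ c\in L^2(I;\R^3)\}.
\]
On $L^2(I;\Sym(3))$ we define the symmetric bilinear forms
\begin{align*}
b_0(g,f)&=\av{t^2\sigma}:(K_gK_f)+\Big\langle(\sigma:K_g)\int_0^tf_{33}+(\sigma:K_f)\int_0^tg_{33}\Big\rangle,\\
q(g,f)&=\av{Q(g,f)}+\lambda\av{k_*T_0g\cdot T_0f}+b_0(g,f).
\end{align*}
The three terms of $q$ are the stiffness at frozen field, the redistribution of the field across the thickness, and the geometric stiffness due to $\sigma$. The limit energy is
\[
\cJ_0(Y)=\int_\omega\overline Q(x',\Pi_Y)\,dx',\qquad
\overline Q(x',K)=\min\big\{\tfrac12q(g,g)+\av{\tau(x',\cdot):g}:\ g\in\cP,\ K_g=K\big\}.
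\]
Under (S), the form $q$ is coercive on $\cP$ by Lemma~\ref{lem:q}. Hence $\cJ_0(Y)$ is the minimum of
\[
\cK(g)=\int_\omega\tfrac12q(g,g)\,dx'+\int_\Omega\tau:g\,dx
\]
over $g\in L^2(\omega;\cP)$ with $K_g=\Pi_Y$. The minimizer is unique, and we denote it by $g_Y$.

We also define a positive definite operator $\bbA$ on $\Sym(2)^2$ by
\[
\bbA(s,K)\cdot(s,K)=\min\{q(g,g):g\in\cP,\ s_g=s,\ K_g=K\}.
\]
The minimizer $P(s,K)$ depends linearly on $(s,K)$, and
\begin{equation}\label{eq:opt}
q(P(s,K),f)=\bbA(s,K)\cdot(s_f,K_f)\qquad\text{for all }f\in\cP .
\end{equation}

\section{Preliminary analytical results}\label{sec:prelim}
Throughout this section we assume (A1)--(A4).

\subsection{Expansion of the reduced energy}
By the equation for $\varphi_\eps^*$, for $G=G(y)$ and $\kappa=\kappa[t,G]$ we have
\begin{equation}\label{eq:exact}
\begin{split}
\eps^2(\cJ_\eps-\cH_\eps)(y)&=\int_\Omega H_\eps[x,G]-H_\eps[x,0]\,dx+\lambda_\eps\sup_{\psi\in\cV}L(D\psi),\\
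L(\xi)&=-\int_\Omega E_\eps(\kappa-\kappa_*)e_3\cdot\xi+\tfrac12\kappa\xi\cdot\xi\,dx .
\end{split}
\end{equation}
If $\|G\|_\infty$ is small, there is a unique maximizer $\psi_\eps[y]$. The potential belonging to $y$ is then $\varphi_\eps[y]=\varphi_\eps^*+\psi_\eps[y]$.

\begin{lemma}\label{lem:taylor}
There is $\delta_1>0$ such that for $y\in\cY_\eps^{\delta_1}$ and $G=G(y)$,
\begin{multline*}
\Big|\eps^2(\cJ_\eps-\cH_\eps)(y)-\int_\Omega(\sigma+\eps\tau):G\,dx-\tfrac12a_\eps(G,G)\Big|+\|D\psi_\eps[y]-T_\eps G\|^2\\
\le C\int_\Omega(|G|+\eps)(|G|^2+|T_\eps G|^2)+\eps^2|G|\,dx .
\end{multline*}
For unperturbed data, $\tau=0$ and the right side may be replaced by $C\|G\|_\infty\|G\|^2$.
\end{lemma}

\begin{proof}
Taylor's formula in $(G,\eps)$ gives
\[
H_\eps[x,G]-H_\eps[x,0]=(\sigma+\eps\tau):G+\tfrac12Q(G,G)+O(|G|^3+\eps|G|^2+\eps^2|G|).
\]
It also gives $E_\eps(\kappa-\kappa_*)e_3=\Lambda G+z$ with $|z|\le C(|G|+\eps)|G|$. Let $\xi=T_\eps G$. For $\zeta\in\cV$, the equation for $\xi$ yields
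\begin{align*}
L(\xi)&=\int_\Omega\tfrac12\kappa_*\xi\cdot\xi-z\cdot\xi-\tfrac12(\kappa-\kappa_*)\xi\cdot\xi\,dx,\\
L(\xi+D\zeta)-L(\xi)&=-\int_\Omega(z+(\kappa-\kappa_*)\xi)\cdot D\zeta+\tfrac12\kappa D\zeta\cdot D\zeta\,dx .
\end{align*}
Since $\kappa\ge c\,\Id$, both $\sup L-L(\xi)\ge0$ and $\|D\psi_\eps[y]-\xi\|^2$ are bounded by $C\|z+(\kappa-\kappa_*)\xi\|^2$. This proves the estimate. For unperturbed data, $H_\eps$, $E_\eps$ and $\lambda_\eps$ do not depend on $\eps$, so the errors containing a factor $\eps$ are absent.
\end{proof}

\begin{lemma}\label{lem:T}
For $g\in H_0^1(\omega;L^2(I;\Sym(3)))$ we have $\|T_\eps g-T_0g\|\le C\|D'g\|$. Consequently $T_\eps g\to T_0g$ in $L^2$ for every $g\in L^2(\Omega;\Sym(3))$.
\end{lemma}

\begin{proof}
Write $T_0g=\partial_3\psi\,e_3$. The map $g(x',\cdot)\mapsto\psi(x',\cdot)$ is linear, bounded and independent of $x'$. So $\psi\in\cV$ and $\|D\psi-T_0g\|\le C\|D'g\|$. For $\zeta\in\cV$, we use $\kappa_*e_3=k_*e_3$, integrate by parts, and apply Poincar\'e's inequality in $t$:
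\[
\Big|\int_\Omega(\kappa_*T_0g+\Lambda g)\cdot D\zeta\,dx\Big|=\Big|\int_\Omega D_\alpha(\Lambda g)_\alpha\,\zeta\,dx\Big|\le C\|D'g\|\,\|D\zeta\| .
\]
Subtract the equation for $T_\eps g$ and choose $D\zeta=D\psi-T_\eps g$. The last assertion follows by density.
\end{proof}

For $g=(s+tK)^\circ+c\odot e_3\in\cP$, the displacement
\begin{equation}\label{eq:ug}
u^g=\big((s+tK)X',\,-\tfrac12KX'\cdot X'\big)+\int_0^tc
\end{equation}
satisfies $e(u^g)=g$.

\begin{lemma}\label{lem:q}
If (S) holds, then $q(g,g)\ge c_S\av{|g|^2}$ for all $g\in\cP$.
\end{lemma}

\begin{proof}
Multiply the last term of \eqref{eq:ug} by $\zeta(x')$, where $\zeta\in C_c^\infty(\omega)$. The resulting $u$ lies in $\cU$, and $e(u)\to(s+tK)^\circ+\zeta c\odot e_3$ in $L^2$. By (A3),
\[
\av{\sigma_{\alpha\beta}D_\alpha u\cdot D_\beta u}=\av{t^2\sigma}:K^2-2(Kx')_\alpha\,\partial_\beta\zeta\,\Big\langle\sigma_{\alpha\beta}\int_0^tc_3\Big\rangle+O(\eps).
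\]
Insert this in (S) and integrate by parts. Let $\eps\to0$, using Lemma~\ref{lem:T}, and then let $\zeta\to1$ in $L^2(\omega)$.
\end{proof}

\subsection{Localization of the residual stress}
Fix $0\le\eta\in C_c^\infty(B_1(0))$ whose translates by $\mathbb Z^2$ sum to one. For $j\in\mathbb Z^2$ put
\[
\eta_j=\eta(x'/\eps-j),\qquad O_j=\omega\cap B_\eps(\eps j),\qquad Z_j=(\omega\cap B_{2\eps}(\eps j))\times I .
\]
We only use indices with $O_j\ne\emptyset$. The cells $Z_j$ have bounded overlap. Suppose that $O_j\cap O_k\cap O_l\neq\emptyset$, where indices may coincide. Then, in the variables $X$, the set $Z_j\cap Z_k\cap Z_l$ is convex, has bounded diameter, and contains a ball of radius $c(\omega)$. Korn's inequality therefore holds on these sets with a uniform constant (Theorem~\ref{thm:korn}). Sobolev norms on cells are formed with the derivative $D$.

A \emph{family} is a collection $\bu=(u_j)$ of maps $u_j\in H^1(Z_j;\R^3)$ that satisfy the edge condition of (A4) on $\partial Z_j\cap(\partial\omega\times I)$. Its strain, seminorm and defect are given by
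\begin{gather*}
e(\bu)=\sum_j\eta_je(u_j),\qquad\|\bu\|^2=\sum_j\|e(u_j)\|_{Z_j}^2,\\
d_j(\bu)^2=\sum_k\|e(u_j-u_k)\|_{Z_j\cap Z_k}^2,\qquad d(\bu)^2=\sum_jd_j(\bu)^2 .
\end{gather*}
Since $e(u_j)-e(\bu)=\sum_k\eta_ke(u_j-u_k)$ on $Z_j$, we have
\begin{equation}\label{eq:norms}
\|e(u_j)-e(\bu)\|_{Z_j}\le Cd_j(\bu),\qquad c\|\bu\|\le\|e(\bu)\|+d(\bu)\le C\|\bu\| .
\end{equation}
The restrictions of a map $u\in\cU$ form a family $[u]$ with defect zero. Define
\begin{equation}\label{eq:bj}
b^j(u,v)=\int_\omega\eta_j\av{\sigma_{\alpha\beta}D_\alpha u\cdot D_\beta v}+D_\beta\eta_j\Big(D_\alpha\av u\cdot\av{\sigma_{\alpha\beta}v}+D_\alpha\av v\cdot\av{\sigma_{\alpha\beta}u}\Big)dx'
\end{equation}
and
\[
b_\eps(\bu,\bv)=\sum_jb^j(u_j,v_j),\qquad\cB_\eps(\bu,\bv)=a_\eps(e(\bu),e(\bv))+b_\eps(\bu,\bv).
\]

\begin{lemma}\label{lem:b}
If $v$ satisfies the edge condition and $u$ is affine in $X$, then $b^j(u,v)=0$. Moreover, for families $\bu,\bv$ and for $u,v\in\cU$,
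\[
|b_\eps(\bu,\bv)|\le C\|\sigma\|_\infty\|\bu\|\,\|\bv\|,\qquad
b_\eps([u],[v])=\int_\Omega\sigma_{\alpha\beta}D_\alpha u\cdot D_\beta v\,dx,
\]
where $C$ depends only on $\omega$.
\end{lemma}

\begin{proof}
By (A3), $\av{\sigma_{\alpha\beta}u}=0$ if $u$ is affine in $t$. In particular $\eta_j\av{\sigma_{\alpha\beta}v}\in H_0^1(\omega;\R^3)$ by (A4). For affine $u$ we obtain $b^j(u,v)=D_\alpha u\cdot\int_\omega D_\beta(\eta_j\av{\sigma_{\alpha\beta}v})\,dx'=0$. We may thus subtract rigid displacements from $u_j$ and $v_j$, and the bound follows from Korn's inequality on $Z_j$. The identity follows from $\sum_j\eta_j=1$.
\end{proof}

Hence (S) reads $\cB_\eps([u],[u])\ge c_S\|e(u)\|^2$. We now attach a family to each deformation.

\begin{lemma}\label{lem:family}
For $y\in\cY_\eps^\infty$ and $G=G(y)$ there is a family $\bu$ such that
\begin{gather}
2\int_\Omega\sigma:G\,dx=b_\eps(\bu,\bu),\label{eq:id}\\
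\|G-e(\bu)\|+d(\bu)\le C\big\|\min\{1,|G|\}\,G\big\|,\label{eq:L2}\\
\|G-e(\bu)\|_{L^1(\Omega)}+\eps\sum_jd_j(\bu)\le C\|G\|^2,\label{eq:L1}
\end{gather}
where $C$ depends only on $\omega$.
\end{lemma}

\begin{proof}
Let $F=\nabla_\eps y$. Since $\det F>0$, we have $\dist(F,\SO(3))\le C\min\{|G|,|G|^{1/2}\}$. Let $Z_j^+=(\omega\cap B_{6\eps}(\eps j))\times I$. This set contains every $Z_k$ that meets $Z_j$. Theorem~\ref{thm:korn} gives $R_j\in\SO(3)$ with
\[
\|F-R_j\|_{L^m(Z_j^+)}\le C\|\dist(F,\SO(3))\|_{L^m(Z_j^+)},\qquad m=2,4 .
\]
Here the rotation for $m=2$ also serves for $m=4$, by H\"older's inequality. Put $u_j=R_j^\top y/\eps-X$.

The form $b^j$ is invariant under a common rotation of its arguments and annihilates $X$. Hence $b^j(u_j,u_j)=b^j(y/\eps,y/\eps)$. Summing over $j$ and using $\av\sigma=0$ gives \eqref{eq:id}.

On $Z_j$ we have $G-e(u_j)=\frac12Du_j^\top Du_j$ and $|Du_j|=|F-R_j|$. The case $m=4$ now gives \eqref{eq:L2}, and the case $m=2$ bounds the first term in \eqref{eq:L1}.

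Finally, let $Z_j\cap Z_k\ne\emptyset$, and put $S=R_j^\top R_k$ and $\gamma_j=\|G\|_{Z_j^+}$. Since $|Z_k|\ge c\eps^2$, we have $|S-\Id|\le C\eps^{-1}(\gamma_j+\gamma_k)$. Moreover $e(u_j-u_k)=\sym((S-\Id)(\Id+Du_k))$ and $|\sym(S-\Id)|\le|S-\Id|^2$. Therefore
\[
\|e(u_j-u_k)\|_{Z_j\cap Z_k}\le C\eps^{-1}(\gamma_j+\gamma_k)^2 .
\]
Summation completes the proof.
\end{proof}

\subsection{Slowly varying strains}
Let $g\in H_0^1(\omega;\cP)$. If $B_{2\eps}(\eps j)\subset\omega$, let $g_j\in\cP$ be the mean of $g$ over this disc. Otherwise let $g_j=0$. Using \eqref{eq:ug}, we define the family $[g]=(u^{g_j})$.

\begin{lemma}\label{lem:slow}
For $g\in H_0^1(\omega;\cP)$ and every family $\bv$,
\begin{gather}
\|[g]\|\le C\|g\|,\qquad\|e([g])-g\|+d([g])\le C\|D'g\|,\label{eq:slow1}\\
\Big|b_\eps([g],\bv)-\int_\omega b_0(g,e(\bv))\,dx'\Big|\le C\|D'g\|\,\|\bv\|+C\sum_j\|g\|_{Z_j}d_j(\bv).\label{eq:slow2}
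\end{gather}
Estimate \eqref{eq:slow2} also holds with $(\cB_\eps,q)$ in place of $(b_\eps,b_0)$.
\end{lemma}

\begin{proof}
1. Extend $g$ by zero. If $B_{2\eps}(\eps j)\not\subset\omega$, then by convexity a fixed fraction of $B_{3\eps}(\eps j)$ lies outside $\omega$. Poincar\'e's inequality therefore gives
\begin{equation}\label{eq:poinc}
\sum_j\|g-g_j\|_{Z_j}^2\le C\|D'g\|^2 .
\end{equation}
This and Jensen's inequality prove \eqref{eq:slow1}.

2. Let $v$ be an $H^1$ displacement and $f=e(v)$. The weight $\rho(t)=6(\frac14-t^2)$ has mean one, vanishes at $\pm\frac12$, and has derivative $-12t$. Integrating by parts in $t$ and using $D_3v_\alpha=2f_{\alpha3}-D_\alpha v_3$, we find
\begin{equation}\label{eq:Kf}
(K_f)_{\alpha\beta}=-D_\alpha D_\beta\av{\rho v_3}+D_\alpha\av{\rho f_{\beta3}}+D_\beta\av{\rho f_{\alpha3}}
\end{equation}
in distributions. Write $\equiv$ for equality up to first and second $D'$-derivatives of bounded linear functions of the profile $f(x',\cdot)$. Note that $v_3-\av{\rho v_3}$ is such a function, and that $D_\alpha D_\beta v_\gamma=D_\alpha f_{\beta\gamma}+D_\beta f_{\alpha\gamma}-D_\gamma f_{\alpha\beta}$. Hence
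\begin{equation}\label{eq:equiv}
D_\alpha D_\beta v_3\equiv-(K_f)_{\alpha\beta},\qquad D_\alpha D_\beta v_\gamma\equiv0,\qquad D_3D_\beta v_\gamma\equiv(K_f)_{\beta\gamma}.
\end{equation}

3. Let $B_{2\eps}(\eps j)\subset\omega$, $g_j=(s+tK)^\circ+c\odot e_3$ and $u=u^{g_j}$. To compute $b^j(u,v)$ we may take $s=0$, by Lemma~\ref{lem:b}. Then $D_\alpha u=(tKe_\alpha,-(KX')_\alpha)$, and $\av{\sigma_{\alpha\beta}u}=\av{\sigma_{\alpha\beta}\int_0^tc}$ is constant. The two terms of \eqref{eq:bj} that contain $KX'$ add up to $-\int_\omega(KX')_\alpha D_\beta(\eta_j\av{\sigma_{\alpha\beta}v_3})\,dx'$. Thus $b^j(u,v)$ is the value on $\eta_j$ of the distribution
\[
K_{\gamma\alpha}\av{t\sigma_{\alpha\beta}D_\beta v_\gamma}+\av{(\sigma:K)v_3}-D_\alpha D_\beta\av v\cdot\Big\langle\sigma_{\alpha\beta}\int_0^tc\Big\rangle .
\]
The primitive $\int_{-1/2}^tt'\sigma(t')\,dt'$ vanishes at $t=\pm\frac12$ and has mean $-\av{t^2\sigma}$. Integrating by parts in $t$ and using \eqref{eq:equiv}, we see that the first term is $\equiv\av{t^2\sigma}:(KK_f)$. The second term equals $\av{(\sigma:K)\int_0^tf_{33}}$, since $\av\sigma=0$. The third is $\equiv\av{(\sigma:K_f)\int_0^tc_3}$ by \eqref{eq:equiv}. Consequently
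\[
b^j(u^{g_j},v_j)=\int_\omega\eta_j\,b_0(g_j,e(v_j))+\sum_{1\le|m|\le2}(D')^m\eta_j\;\ell_m(g_j,e(v_j))\,dx',
\]
with bounded bilinear forms $\ell_m$ that do not depend on $j$ or $\eps$. For the remaining cells this formula is trivial, because $g_j=0$.

4. Sum over $j$ and replace $(g_j,e(v_j))$ by $(g,e(\bv))$. By \eqref{eq:poinc} and \eqref{eq:norms}, the error is bounded by the right side of \eqref{eq:slow2}. After the replacement the terms with $\ell_m$ cancel, since $\sum_j\eta_j=1$. This proves \eqref{eq:slow2}. The last assertion follows from \eqref{eq:a}, \eqref{eq:slow1} and Lemma~\ref{lem:T}.
\end{proof}

For $\chi:\omega\to\R$, $\zeta:\omega\to\R^2$ and $s,K:\omega\to\Sym(2)$, put
\[
\cD(\chi,\zeta)=(\cof(\nabla')^2\chi,\ \cof\sym\nabla'\zeta),\qquad\cC(s,K)=(\Div\Div\cof s,\ -\Div\cof K),
\]
with derivatives taken in $x'$. The compatibility operator $\cC$ is the formal adjoint of $\cD$.

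\begin{lemma}\label{lem:orth}
Assume (S). Let $g=P\bbA^{-1}\cD(\chi,\zeta)$ with $(\chi,\zeta)\in H_0^3(\omega)\times H_0^2(\omega;\R^2)$. Then for all $u\in\cU$,
\[
\Big|\int_\omega q(g,e(u))\,dx'\Big|\le C\|D'g\|\,\|e(u)\| .
\]
\end{lemma}

\begin{proof}
Let $(\Sigma_1,\Sigma_2)=\cD(\chi,\zeta)=\bbA(s_g,K_g)$, extended by zero. Then $\Div\Sigma_1=0$ and $\Div\Div\Sigma_2=0$ in $\R^2$. Let $u^\perp$ be $(u_1,u_2)$ minus its $L^2(I)$-projection onto the functions affine in $t$. It does not change when a rigid displacement is added to $u$. So Korn's inequality on the cells gives $\|u^\perp\|\le C\|e(u)\|$.

Write $e(u)=f+(\sym D'u^\perp)^\circ$. Then $f\in L^2(\omega;\cP)$ has the same moments $s,K$ as $e(u)$. After an integration by parts, the second summand contributes at most $C\|D'g\|\|u^\perp\|$. By \eqref{eq:opt}, the first contributes $\int_\omega\Sigma_1:s_{e(u)}+\Sigma_2:K_{e(u)}$. The term with $\Sigma_1$ vanishes, because $s_{e(u)}$ is a symmetric gradient. In the other term we insert \eqref{eq:Kf} and integrate by parts once. We have $\int_\omega\Div\Sigma_2\cdot\nabla'\av{\rho u_3}=0$, and what remains is bounded by $C\|D'\Sigma_2\|\|e(u)\|$.
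\end{proof}

\subsection{A G\aa rding inequality}
By \eqref{eq:slow1}, a family can have a small defect although its strain is far from that of any global displacement. The next lemma shows that slowly varying strains are the only obstruction.

\begin{lemma}\label{lem:decomp}
Assume (S). There is $\theta\in(0,1)$ with the following property. For every family $\bu$ there are $u\in\cU$ and a field $g$ as in Lemma~\ref{lem:orth} such that
\[
\|e(u)\|+\|g\|\le C\|\bu\|,\qquad\|\bu-[u]-[g]\|+\|D'g\|\le C\|\bu\|^{1-\theta}d(\bu)^\theta .
\]
\end{lemma}

\begin{proof}
Write $d=d(\bu)$ and recall that $d\le C\|\bu\|$. For $U=(U',U_3):\omega\to\R^3$, let $\mathrm{KL}(U)=(U'-tD'U_3,\,U_3)$ be the associated Kirchhoff--Love displacement. It is affine in $t$, and its strain is $(\sym D'U'-t(D')^2U_3)^\circ$. In this proof we identify $(s+tK)^\circ$ with $(s,K)$, so that $\cC e(\mathrm{KL}(U))=0$.

1. We construct $v\in\cU$ and a smooth field $h=(s,K)$ on $\omega$ with
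\begin{equation}\label{eq:step1}
\|h\|\le C\|\bu\|,\qquad\|e(\bu)-e(v)-h\|+\eps^2\|\Div\Div\cof s\|+\eps\|\Div\cof K\|\le Cd .
\end{equation}
After subtracting rigid displacements we may assume $\|u_j\|_{H^1(Z_j)}\le C\|e(u_j)\|_{Z_j}$. Define
\[
\eta_j\star u=\eta_ju-t\av{u_3}(D'\eta_j,0).
\]
These operators are uniformly bounded on $H^1$, preserve the edge condition, and sum to the identity. They satisfy $\eta_j\star\mathrm{KL}(U)=\mathrm{KL}(\eta_jU)$. Put $v=\sum_j\eta_j\star u_j\in\cU$. Then $\|e(v)\|\le C\|\bu\|$.

If $O_j\cap O_k\ne\emptyset$, Korn's inequality gives a rigid $r_{jk}$ with
\[
\|u_j-u_k-r_{jk}\|_{H^1(Z_j\cap Z_k)}\le C\|e(u_j-u_k)\|_{Z_j\cap Z_k}.
\]
On $O_k\times I$ put $p_k=\sum_j\eta_j\star r_{jk}$ and $h_k=-e(p_k)$. Rigid displacements are of Kirchhoff--Love form, and hence so is $p_k$. Thus $\cC h_k=0$. From $v-u_k-p_k=\sum_j\eta_j\star(u_j-u_k-r_{jk})$ we get
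\[
\|e(u_k)-e(v)-h_k\|_{O_k\times I}\le Cd_k(\bu).
\]
So $h=\sum_k\eta_kh_k$ satisfies $\|e(\bu)-e(v)-h\|\le Cd$, and therefore $\|h\|\le C\|\bu\|$.

On $(O_k\cap O_l)\times I$ we have
\[
p_k-p_l-r_{lk}=\sum_j\eta_j\star(r_{jk}-r_{jl}-r_{lk}),
\]
where only indices with $O_j\cap O_k\cap O_l\ne\emptyset$ occur. Each bracket is a rigid displacement whose $L^2$ norm on $Z_j\cap Z_k\cap Z_l$ is at most $C(d_k(\bu)+d_l(\bu))$. By equivalence of norms on rigid displacements, the same bound holds in $L^2(O_k\cap O_l)$ for $h_k-h_l$ and its $D'$-derivatives up to order two. Since $\cC h=\cC\sum_k\eta_k(h_k-h_l)$ on $O_l$, we obtain \eqref{eq:step1}.

2. With the notation of Theorem~\ref{thm:interp}, let
\[
\cX_\vartheta=\widetilde H^{2+\vartheta}(\omega)\times\widetilde H^{1+\vartheta}(\omega;\R^2),\qquad\cZ_\vartheta=H^{\vartheta-2}(\omega)\times H^{\vartheta-1}(\omega;\R^2).
\]
These spaces carry their usual norms in $x'$. The operator $\cC\bbA^{-1}\cD:\cX_\vartheta\to\cZ_\vartheta$ has constant coefficients, does not depend on $\eps$, and is bounded for $|\vartheta|\le1$. For $\vartheta=0$ it is invertible by the Lax--Milgram lemma and Korn's inequality. By Theorem~\ref{thm:interp} it is invertible for some $\vartheta\in(0,1)$, which we fix. Put $\theta=\vartheta/2$ and $\varrho=\|\bu\|^{1-\theta}d^\theta$. Then $d\le C\varrho\le C\|\bu\|$.

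We have $\|\cC h\|_{\cZ_0}\le C\|\bu\|$. Interpolating each component between this bound and the $L^2$ bound in \eqref{eq:step1} gives
\[
\|\cC h\|_{\cZ_\vartheta}\le C\|\bu\|^{1-\vartheta/2}(\eps^{-2}d)^{\vartheta/2}+C\|\bu\|^{1-\vartheta}(\eps^{-1}d)^\vartheta\le C\eps^{-\vartheta}\varrho .
\]
Hence the solution $\Xi$ of $\cC\bbA^{-1}\cD\Xi=\cC h$ satisfies $\|\Xi\|_{\cX_0}\le C\|\bu\|$ and $\|\Xi\|_{\cX_\vartheta}\le C\eps^{-\vartheta}\varrho$. Since $\cX_\vartheta=(\cX_0,\cX_1)_{\vartheta,2}$, there is $\Xi_1\in\cX_1=H_0^3\times H_0^2$ with
\[
\|\Xi-\Xi_1\|_{\cX_0}+\eps\|\Xi_1\|_{\cX_1}\le C\eps^\vartheta\|\Xi\|_{\cX_\vartheta}\le C\varrho .
\]
Put $g=P\bbA^{-1}\cD\Xi_1$. Then $\|g\|\le C\|\bu\|$ and $\|D'g\|\le C\varrho$.

3. The field $h-\bbA^{-1}\cD\Xi$ lies in the kernel of $\cC$, and $\omega$ is simply connected. By the $L^2$ versions of the Poincar\'e and Saint-Venant lemmas \cite{CC}, it equals $e(\mathrm{KL}(U))$ for some $U\in H^1(\omega;\R^2)\times H^2(\omega)$. Write $g=\bbA^{-1}\cD\Xi_1+c\odot e_3$ and put $w=\int_0^tc$. Then $w$ vanishes on $\partial\omega\times I$, and $\|e(w)-c\odot e_3\|\le C\|D'g\|$. So $u=v+\mathrm{KL}(U)-w\in\cU$ satisfies
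\[
\|e(\bu)-e(u)-g\|\le C\varrho .
\]
Both assertions now follow from \eqref{eq:norms} and \eqref{eq:slow1}.
\end{proof}

\begin{proposition}\label{prop:garding}
If (S) holds, then every family satisfies
\[
\cB_\eps(\bu,\bu)\ge c\|\bu\|^2-Cd(\bu)^2 .
\]
\end{proposition}

\begin{proof}
Take $u,g$ from Lemma~\ref{lem:decomp} and let $\varrho=\|\bu\|^{1-\theta}d(\bu)^\theta$. By (S), $\cB_\eps([u],[u])\ge c_S\|e(u)\|^2$. By Lemmas~\ref{lem:slow} and~\ref{lem:q}, $\cB_\eps([g],[g])\ge c_S\|g\|^2-C\varrho\|\bu\|$. By Lemmas~\ref{lem:slow} and~\ref{lem:orth}, $|\cB_\eps([g],[u])|\le C\varrho\|\bu\|$. As $\cB_\eps$ is uniformly bounded,
\[
\cB_\eps(\bu,\bu)\ge c_S(\|e(u)\|^2+\|g\|^2)-C\varrho\|\bu\|\ge c\|\bu\|^2-C\|\bu\|^{2-\theta}d(\bu)^\theta .
\]
Young's inequality concludes the proof.
\end{proof}

\section{Main results: rigidity and dimension reduction}\label{sec:main}

\subsection{Statement of the results}\label{ss:main}

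\begin{theorem}[Linear stability is equivalent to nonlinear rigidity]\label{thm:rigidity}
Assume (A1)--(A4), with unperturbed data. Then (S) holds if and only if there are $c,\delta,\eps_0>0$ such that
\begin{equation}\label{eq:rigidity}
\cI_\eps(y)-\cI_\eps(\iota_\eps)\ge c\int_\Omega|\nabla_\eps y^\top\nabla_\eps y-\Id|^2\,dx\qquad\text{for all }\eps<\eps_0\text{ and }y\in\cY_\eps^\delta .
\end{equation}
\end{theorem}

\begin{theorem}[Dimension reduction]\label{thm:main}
Assume (A1)--(A4) and (S). There is $\delta_0>0$, independent of $\eps$, such that the following holds for every $\delta\in(0,\delta_0]$.
\begin{enumerate}[label=\rm(\Roman*)]
\item If $y_\eps\in\cY_\eps^\delta$ and $\cJ_\eps(y_\eps)\le C$, then along a subsequence $y_\eps\to Y$ in $H^1(\Omega;\R^3)$ and $\nabla_\eps y_\eps\to R_Y$ in $L^2$, for some $Y\in\cY_0$.
\item If $y_\eps\in\cY_\eps^\delta$ and $y_\eps\to Y\in\cY_0$ in $H^1$, then $\liminf_{\eps\to0}\cJ_\eps(y_\eps)\ge\cJ_0(Y)$.
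\item For every $Y\in\cY_0$ there are smooth $y_\eps\in\cY_\eps^\delta$ with $y_\eps\to Y$ in $H^1$, $\|G(y_\eps)\|_\infty\to0$ and $\cJ_\eps(y_\eps)\to\cJ_0(Y)$.
\item $\inf_{\cY_\eps^\delta}\cJ_\eps\to\min_{\cY_0}\cJ_0$. If $y_\eps\in\cY_\eps^\delta$ and $\cJ_\eps(y_\eps)\to\min\cJ_0$, then a subsequence converges to a minimizer $Y$ of $\cJ_0$, with $\eps^{-1}G(y_\eps)\to g_Y$ in $L^2$ and $\cH_\eps(y_\eps)\to0$.
\item Along this subsequence, $\eps^{-1}D(\varphi_\eps[y_\eps]-\varphi_\eps^*)\to T_0g_Y$ in $L^2$.
\end{enumerate}
Condition (G) implies (S). Under (G), assertions {\rm(I)--(IV)} also hold for $\delta=\infty$.
\end{theorem}

\begin{corollary}[Existence and convergence of equilibria]\label{cor:equil}
Assume (A1)--(A4), (S) and $\mu>0$, and let $\delta\le\delta_0$. For small $\eps$, the functional $\cI_\eps$ has minimizers $y_\eps$ in $\cY_\eps^\delta$, and any such minimizers satisfy $\|G(y_\eps)\|_\infty\to0$. Hence $y_\eps$ is a local minimizer of $\cI_\eps$ in $\cU\cap W^{2,p}$, and $(y_\eps,\varphi_\eps[y_\eps])$ is a weak solution of the Euler--Lagrange system of $\cF_\eps$. These solutions converge as in {\rm(IV)} and {\rm(V)}.
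\end{corollary}

\subsection{Proof of the rigidity estimate}

\begin{proof}[Proof of Theorem~\ref{thm:rigidity}]
Assume (S). Let $y\in\cY_\eps^\delta$ and $G=G(y)$, and take $\bu$ from Lemma~\ref{lem:family}. By \eqref{eq:L2}, $\|G-e(\bu)\|+d(\bu)\le C\delta\|G\|$. For small $\delta$, identity \eqref{eq:id} and Proposition~\ref{prop:garding} give
\begin{equation}\label{eq:quadr}
2\int_\Omega\sigma:G\,dx+a_\eps(G,G)\ge\cB_\eps(\bu,\bu)-C\delta\|G\|^2\ge c\|G\|^2 .
\end{equation}
After decreasing $\delta$, Lemma~\ref{lem:taylor} yields \eqref{eq:rigidity}.

Conversely, let $u\in\cU$ be Lipschitz and let $y=\iota_\eps+h\eps u$ with $h$ small. Then $G(y)=he(u)+\frac12h^2Du^\top Du$. Moreover $\int_\Omega\sigma:e(u)=\int_\omega D_\beta\av{\sigma_{\alpha\beta}u_\alpha}=0$. Divide \eqref{eq:rigidity} by $h^2$ and let $h\to0$. By Lemma~\ref{lem:taylor} this gives (S) for $u$. It remains to note that Lipschitz maps are dense in $\cU$. For straight edges, write $u$ as the sum of a map that is affine in $t$ and a map with zero lateral trace, and approximate the two separately.
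\end{proof}

\subsection{Asymptotic upper and lower bounds}
In this subsection we consider sequences $y_\eps\in\cY_\eps^\delta$ such that, with $G_\eps=G(y_\eps)$,
\begin{equation}\label{eq:weak}
\eps^{-1}G_\eps\rightharpoonup g\in L^2(\omega;\cP)\quad\text{weakly in }L^2 .
\end{equation}
We write $f_\eps=\eps^{-1}G_\eps-g$.

\begin{lemma}\label{lem:split}
Assume (A1)--(A4) and \eqref{eq:weak}, with $\delta\in(0,\infty]$. There are families $\bw_\eps$ such that
\begin{gather*}
\frac2{\eps^2}\int_\Omega\sigma:G_\eps\,dx=\int_\omega b_0(g,g)\,dx'+b_\eps(\bw_\eps,\bw_\eps)+o(1),\\
\|e(\bw_\eps)-f_\eps\|+d(\bw_\eps)\le C\min\{1,\delta\}\|f_\eps\|+o(1),
\end{gather*}
where $C$ depends only on $\omega$.
\end{lemma}

\begin{proof}
Let $\bv_\eps$ be $\eps^{-1}$ times the family of Lemma~\ref{lem:family}. By \eqref{eq:L2} and \eqref{eq:L1}, $\|\bv_\eps\|$ and $\sum_jd_j(\bv_\eps)$ are bounded, and $e(\bv_\eps)\rightharpoonup g$. Choose $g_\eps\in C_c^\infty(\omega;\cP)$ converging to $g$ in $L^2$ so slowly that $\eps\|g_\eps\|_{C^1(\overline\omega;\cP)}\to0$. Then $\|D'g_\eps\|\to0$ and $\max_j\|g_\eps\|_{Z_j}\to0$. By Lemma~\ref{lem:slow}, both $b_\eps([g_\eps],\bv_\eps)$ and $b_\eps([g_\eps],[g_\eps])$ converge to $\int_\omega b_0(g,g)$. With $\bw_\eps=\bv_\eps-[g_\eps]$, the first assertion follows from \eqref{eq:id}.

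The second follows from \eqref{eq:L2}, \eqref{eq:slow1} and
\[
\eps^{-1}\|\min\{1,|G_\eps|\}G_\eps\|\le\min\{1,\delta\}\|f_\eps\|+\|\min\{1,|G_\eps|\}g\| .
\]
The last term tends to zero because $G_\eps\to0$ in measure.
\end{proof}

By \eqref{eq:norms} and Lemmas~\ref{lem:b}, \ref{lem:family} and~\ref{lem:split}, there is a constant $C_\omega$ such that
\begin{equation}\label{eq:Comega}
\begin{gathered}
|b_\eps([u],[u])|\le C_\omega\|\sigma\|_\infty\|e(u)\|^2,\qquad2\Big|\int_\Omega\sigma:G(y)\,dx\Big|\le C_\omega\|\sigma\|_\infty\|G(y)\|^2,\\
|b_\eps(\bw_\eps,\bw_\eps)|\le C_\omega\|\sigma\|_\infty\|f_\eps\|^2+o(1).
\end{gathered}
\end{equation}
Under (G) we have $Q(f,f)\ge2c_G|f|^2$. So the first bound shows that (G) implies (S).

\begin{proposition}\label{prop:bounds}
Assume (A1)--(A4). Suppose that (S) holds and $\delta\le\delta_0$ with $\delta_0$ small enough, or that (G) holds and $\delta=\infty$.
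\begin{enumerate}[label=\rm(\alph*)]
\item $\cJ_\eps(y)\ge c\eps^{-2}\|G(y)\|^2-C$ for all $y\in\cY_\eps^\delta$.
\item Under \eqref{eq:weak}, $\liminf_{\eps\to0}\big((\cJ_\eps-\cH_\eps)(y_\eps)-c\|f_\eps\|^2\big)\ge\cK(g)$.
\item If moreover $\|G_\eps\|_\infty\le\delta_0$ and $\|f_\eps\|\to0$, then $(\cJ_\eps-\cH_\eps)(y_\eps)\to\cK(g)$ and $\eps^{-1}D\psi_\eps[y_\eps]\to T_0g$ in $L^2$.
\end{enumerate}
\end{proposition}

\begin{proof}
1. Let (S) hold and let $\delta$ be small. Then (a) follows from \eqref{eq:quadr} and Lemma~\ref{lem:taylor}. Under \eqref{eq:weak}, the error in Lemma~\ref{lem:taylor}, divided by $\eps^2$, is at most
\[
C\delta\|f_\eps\|^2+C\int_\Omega|G_\eps|(|g|^2+|T_\eps g|^2)\,dx+o(1)=C\delta\|f_\eps\|^2+o(1),
\]
since $T_\eps g$ converges strongly. By \eqref{eq:a} and Lemma~\ref{lem:T}, $a_\eps(g,f_\eps)\to0$ and $a_\eps(g,g)\to a_0(g,g)$. Together with Lemma~\ref{lem:split} this gives
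\[
\big|(\cJ_\eps-\cH_\eps)(y_\eps)-\cK(g)-\tfrac12\cB_\eps(\bw_\eps,\bw_\eps)\big|\le C\delta\|f_\eps\|^2+o(1).
\]
By Proposition~\ref{prop:garding} and Lemma~\ref{lem:split},
\[
(c-C\delta)\|f_\eps\|^2-o(1)\le\cB_\eps(\bw_\eps,\bw_\eps)\le C\|f_\eps\|^2+o(1).
\]
The constants do not depend on the sequence. This proves (b) and the first part of (c) for small $\delta_0$. The second part of (c) follows from the same bound on the error in Lemma~\ref{lem:taylor}.

2. Let (G) hold and let $\delta=\infty$. Assertion (c) is covered by Step~1. Fix a Lipschitz function $\psi\in\cV$, put $\xi=\partial_3\psi\,e_3$, and test the supremum in \eqref{eq:exact} with $\eps\psi$. We obtain
\[
(\cJ_\eps-\cH_\eps)(y)\ge\eps^{-2}\int_\Omega\sigma:G\,dx+\int_\Omega\Theta_\eps\,dx,
\]
where
\[
\Theta_\eps=\eps^{-2}\big(H_\eps[x,G]-H_\eps[x,0]-\sigma:G\big)-\lambda_\eps\big(\eps^{-1}E_\eps(\kappa-\kappa_*)e_3\cdot D\psi+\tfrac12\kappa D\psi\cdot D\psi\big).
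\]
Let $\widehat G=G/\eps$ and $A_\eps=\{|G|\le\eps^{1/4}\}$. Outside $A_\eps$ we have $\Phi\ge c_G\eps^{1/2}$, so (G) gives
\[
\Theta_\eps\ge\eps^{-2}\Phi-C_\psi\eps^{-1}(1+\Phi)\ge(1-C_\psi\eps^{1/2})c_G|\widehat G|^2 .
\]
On $A_\eps$, Taylor's formula gives
\[
\Theta_\eps\ge\tfrac12Q(\widehat G,\widehat G)+\tau:\widehat G-\lambda\big(\Lambda\widehat G\cdot\xi+\tfrac12\kappa_*\xi\cdot\xi\big)-C_\psi\eps^{1/4}(1+|\widehat G|^2).
\]
Taking $\psi=0$ and using \eqref{eq:Comega} proves (a).

Under \eqref{eq:weak} we have $|\Omega\setminus A_\eps|\to0$, and hence $1_{A_\eps}\widehat G_\eps\rightharpoonup g$. The quadratic form $\frac12Q-c_G|\cdot|^2$ is nonnegative, and $\|\widehat G_\eps\|^2=\|g\|^2+\|f_\eps\|^2+o(1)$. Weak lower semicontinuity gives
\[
\liminf_{\eps\to0}\Big(\int_\Omega\Theta_\eps\,dx-c_G\|f_\eps\|^2\Big)\ge\int_\Omega\tfrac12Q(g,g)+\tau:g-\lambda\big(\Lambda g\cdot\xi+\tfrac12\kappa_*\xi\cdot\xi\big)\,dx .
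\]
The supremum of the right side over $\psi$ is $\frac12a_0(g,g)+\int_\Omega\tau:g$. By Lemma~\ref{lem:split}, \eqref{eq:Comega} and (G),
\[
\eps^{-2}\int_\Omega\sigma:G_\eps\,dx\ge\tfrac12\int_\omega b_0(g,g)\,dx'-\tfrac12c_G\|f_\eps\|^2-o(1).
\]
Adding the two estimates and taking the supremum over $\psi$ proves (b).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
1. If $\cJ_\eps(y_\eps)\le C$, then $\|G_\eps\|\le C\eps$ by Proposition~\ref{prop:bounds}(a). Theorem~\ref{thm:fjm} gives (I). It also gives \eqref{eq:weak} along a subsequence, with $K_g=\Pi_Y$. Since $\cK(g)\ge\cJ_0(Y)$, part (b) of the proposition gives (II).

2. For (III), let first $Y\in\cY_0\cap C^\infty(\overline\omega;\R^3)$. Let $s=\sym\nabla'z+a\Pi_Y+\frac12\nabla'w\otimes\nabla'w$ with $z,a,w$ as in Lemma~\ref{lem:membrane}, and let $c\in C_c^\infty(\Omega;\R^3)$. Put
\[
Y_\eps=Y+\eps^{1/2}w\nu_Y+\eps(\nabla'Y\,z+a\nu_Y),\qquad y_\eps=Y_\eps+\eps t\nu_\eps+\eps^2R_Y\int_0^tc,
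\]
where $\nu_\eps$ is the unit normal of $Y_\eps$. Since $\nu_Y$ is locally constant near the support of $w$,
\[
\nabla'Y_\eps^\top\nabla'Y_\eps=\Id+2\eps s+O(\eps^{3/2}).
\]
Also $Y_\eps\to Y$ with all derivatives. Hence $\nabla_\eps y_\eps\to R_Y$ and $\eps^{-1}G(y_\eps)\to g=(s+t\Pi_Y)^\circ+c\odot e_3$ uniformly. Moreover $|D\nabla_\eps y_\eps|\le C\eps$, so $\cH_\eps(y_\eps)\to0$. Near $\partial\omega\times I$ the map $y_\eps$ is affine in $t$, so it is admissible. Proposition~\ref{prop:bounds}(c) gives $\cJ_\eps(y_\eps)\to\cK(g)$.

Smooth isometric immersions are $H^2$-dense in $\cY_0$ \cite{Pakzad}. By Lemma~\ref{lem:membrane}, every pair $(Y,g_Y)$ is therefore an $H^2\times L^2$ limit of pairs of the form just treated. As $\cK$ is continuous on $L^2$, a diagonal argument proves (III).

3. We have $-C\le\inf\cJ_\eps\le0$. So (I)--(III) imply the convergence of the infima and of almost minimizers. For almost minimizers, Proposition~\ref{prop:bounds}(b) forces $\cK(g)=\cJ_0(Y)$, $\|f_\eps\|\to0$ and $\cH_\eps(y_\eps)\to0$. Thus $g=g_Y$, which proves (IV). Assertion (V) follows from part (c).
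\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:equil}]
For fixed $\eps$, minimizing sequences are bounded in $W^{2,p}$, and hence compact in $C^1$. The second-gradient term is weakly lower semicontinuous. The other terms are continuous in $C^1$, and the constraints are closed. So minimizers exist. Morrey's inequality in the variables $X$ gives
\[
\sup_{Z_j}|G(y_\eps)|\le C\|\eps^{-1}G(y_\eps)\|_{Z_j}+C\cH_\eps(y_\eps)^{1/p}.
\]
By (IV), the functions $|\eps^{-1}G(y_\eps)|^2$ are equi-integrable along any sequence $\eps\to0$, and $\cH_\eps(y_\eps)\to0$. Hence the right side tends to zero uniformly in $j$, and the constraint $|G|\le\delta$ is inactive. The potential $\varphi_\eps[y]\in H^1$ depends differentiably on $\nabla y\in L^\infty$ and is a critical point of $\cF_\eps(y,\cdot)$. Therefore $\partial_y\cF_\eps(y_\eps,\varphi_\eps[y_\eps])=\cI_\eps'(y_\eps)=0$.
\end{proof}

\section{Examples and non-existence of saddle points}\label{sec:examples}
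In Subsections~\ref{ss:lam} and~\ref{ss:film} the electrodes are the two faces, $V_2-V_1=1$ and $n=0$. The data $W_0$ and $\kappa_0=k(t)\det F\,F^{-1}F^{-\top}$ refer to the unloaded state, and the scalar permittivity satisfies $c\le k\le C$.

\subsection{Laminates}\label{ss:lam}
Let $W_0$ be $C^1$ in $F$ and satisfy (A2). Suppose that $W_0(t,\Id)=0$ and
\[
W_0\ge c\dist^2(F,\SO(3)),\qquad W_0\ge c\big(|F|^6+(\det F)^{-3}\big)-C,\qquad|F^\top\partial_FW_0|\le C(1+W_0).
\]
The two lower bounds follow from the assumptions of \cite{BGLZ}. The last condition is the stress control of Ball \cite{Ball}.

\begin{proposition}\label{prop:lam}
If $\lambda=0$, then (A3) and (G) hold with $\sigma=0$. If $W_0$ is isotropic and $W_0,k$ are even in $t$, there is $\lambda_0>0$, independent of $\eps$, such that for each $\lambda\le\lambda_0$ there is a flat equilibrium relative to which (A2), (A3) and (G) hold.
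\end{proposition}

\begin{proof}
We have $|\kappa_0|\le C|F|^4/\det F\le C(|F|^6+(\det F)^{-3})$. The stress control and Gronwall's lemma give $|W_0(t,FM)-W_0(t,F)|\le C|M-\Id|(1+W_0)$. Since also $W_0\ge c|G|^2$, the case $\lambda=0$ follows.

For $\lambda>0$ we look for $F_*=\diag(a,a,b(t))$. Its field is $E=(b/k)/\av{b/k}$. Let $h=W_0(t,F_*)-\lambda kE^2a^2/(2b)$. We must solve $\av{\partial_ah}=0$ and $\partial_bh=0$, where the derivatives are taken at fixed $E$. At $\lambda=0$ the pair $a=b=1$ is a solution, and the Hessian of $h$ in $(a,b)$ is uniformly positive definite there. So the linearized system is invertible on $\R\times L^\infty(I)$. The implicit function theorem gives a solution with $|F_*-\Id|\le C\lambda$. By local uniqueness it is even in $t$.

Change the reference as in Remark~\ref{rem:ref}. By isotropy and the two equations, $\sigma=\sigma_0(t)\diag(1,1,0)$, where $\sigma_0$ is even, has mean zero and is $O(\lambda)$. This gives (A3). For $|G|$ below a small fixed number, $\Phi\ge c|G|^2$, because $\partial_G^2H_0$ remains positive definite. For larger $|G|$ we have $W\ge c(1+|F|^6+(\det F)^{-3})$ and $|\Phi-W|\le C\lambda W$. So (G) holds for small $\lambda$.
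\end{proof}

For $\lambda=0$, that is, for fields of order $\eps^{1/2}$, one finds
\[
\tau=-Q(\sym B,\cdot)+\lambda_1kE^2\big(e_3\otimes e_3-\tfrac12\Id\big).
\]
The second term is the Maxwell stress. Theorem~\ref{thm:main} with $\delta=\infty$ thus describes the voltage-induced spontaneous curvature of an arbitrary stack of layers with free edges.

\subsection{Homogeneous films up to pull-in}\label{ss:film}
If the data do not depend on $t$, then (A3) means $\sigma=0$. In this case (S) holds if and only if $Q$ is positive definite, which is the Hessian criterion of Zhao and Suo \cite{ZS}. Sufficiency is clear from \eqref{eq:a}. For necessity, take $u=fX$ with constant $f\in\Sym(3)$, and note that $T_\eps f\to T_0f=0$.

As an example take $W_0=\frac12|F|^2-\log\det F$ and $k=1$. On $F=\diag(a,a,b)$ the reduced energy density is
\[
a^2+\tfrac12b^2-\log(a^2b)-\frac{\lambda a^2}{2b}.
\]
It is unbounded below for every $\lambda>0$, so some restriction on the strain is unavoidable. Its critical points are
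\[
a^2=1+m,\qquad b^2=1-m,\qquad\lambda=\frac{2m\sqrt{1-m}}{1+m},\qquad0\le m<1 .
\]
The squared voltage $\lambda$ increases up to the pull-in point $m_c=(\sqrt{17}-3)/2$, the positive root of $m^2+3m-2$.

Put $J=a^2b$. Relative to the actuated state, $JH_0=\frac12|FF_*|^2-\log\det F-m\det F\,(F^{-1}F^{-\top})_{33}$ up to a constant. Expanding in $G$ and writing $\bar f=\tr f_{2\times2}$, we get
\[
\tfrac J2Q(f,f)=(1+m)|\dev f_{2\times2}|^2+\tfrac12\bar f^2+m\bar ff_{33}+\big(1-\tfrac32m\big)f_{33}^2+2(1-m)(f_{13}^2+f_{23}^2).
\]
This form is positive definite exactly when $m<m_c$. Hence Theorems~\ref{thm:rigidity} and~\ref{thm:main} and Corollary~\ref{cor:equil} apply at every voltage below pull-in.

The limit energy is explicit. We have $T_0f=-E(\bar f-f_{33}-\av{\bar f-f_{33}})e_3$ and $\frac12\lambda k_*E^2=m/J$. For $\tau=0$ the optimal profile is $g=(tK)^\circ+\frac{m}{2-m}\,t\tr K\,e_3\otimes e_3$. For $\det K=0$ this gives
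\begin{equation}\label{eq:film}
\overline Q(K)=\frac{1+m-m^2}{6J(2-m)}|K|^2,\qquad T_0g=-\frac{2E(1-m)}{2-m}\,t\tr K\,e_3 .
\end{equation}

\subsection{Non-existence of saddle points}
Recall that $(y,\varphi)$ is a saddle point of $\cF$ if $\cF(y,\widehat\varphi)\le\cF(y,\varphi)\le\cF(\widehat y,\varphi)$ for all admissible $(\widehat y,\widehat\varphi)$.

\begin{theorem}\label{thm:nosaddle}
\begin{enumerate}[label=\rm(\alph*)]
\item Consider the film of Subsection~\ref{ss:film} with $0<m<m_c$, $\lambda_1=V_i'=0$ and $B=t\diag(1,-1,0)$. Let $\mu\ge0$ and $\delta\le\delta_0$. Then, for all small $\eps$, the functional $\cF_\eps$ has no saddle point on $\cY_\eps^\delta\times\cV_\eps$.
\item There are data satisfying all assumptions of \cite{BGLZ} for which their limit functional has no saddle point, and their three-dimensional functional has none for all small $\eps$.
\end{enumerate}
\end{theorem}

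\begin{proof}
(a) Suppose that $(y_\eps,\varphi_\eps)$ are saddle points along a sequence $\eps\to0$. Let $Y$ minimize $\cJ_0$, and let $\widehat y_\eps$ be a recovery sequence for $Y$. As $\cF_\eps$ is quadratic in $\varphi$,
\[
\inf_{\cY_\eps^\delta}\cI_\eps\le\cI_\eps(y_\eps)=\cF_\eps(y_\eps,\varphi_\eps)\le\cF_\eps(\widehat y_\eps,\varphi_\eps)\le\cI_\eps(\widehat y_\eps)-c\|D(\varphi_\eps-\varphi_\eps[\widehat y_\eps])\|^2 .
\]
By (IV) the last norm is $o(\eps)$. By (V), $\eps^{-1}D(\varphi_\eps-\varphi_\eps^*)\to T_0g_Y$. So $T_0g_Y$ is the same for all minimizers $Y$.

In the example $\tau=-2(1+m)B/J$. This leaves the optimal profile for given $K$ unchanged and adds $-(1+m)(K_{11}-K_{22})/(6J)$ to $\overline Q$. On $\{\det K=0\}$, the minimum of $\overline Q$ is then attained at $k_0\,e_1\otimes e_1$ and at $-k_0\,e_2\otimes e_2$, for some $k_0>0$. The two corresponding cylinders minimize $\cJ_0$. By \eqref{eq:film}, their fields $T_0g_Y$ are opposite and nonzero. This is a contradiction.

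(b) We use the notation of \cite{BGLZ}. Take the unit disc $\omega$, a homogeneous isotropic $W_{\rm el}$, $H_*=|\cdot|^{q_H}$, $B=0$, the permittivity $\boldsymbol k=\diag(2,1,1)$, and equal coupling constants $\gamma=\beta$. Let $n_{\rm ch}(x')$ be smooth, radial, nonconstant and of mean zero. The effective permittivity is the Schur complement $((R_Y^\top\boldsymbol k^{-1}R_Y)_{2\times2})^{-1}$. So, for some $c_0>0$, their limit functional is
\[
\cF_0(Y,\varphi)=c_0\int_\omega|\Pi_Y|^2-\beta\int_\omega\Big(\tfrac12\mathbb K(\nabla'Y_1)\nabla'\varphi\cdot\nabla'\varphi-n_{\rm ch}\varphi\Big),\qquad\mathbb K(\xi)=\Id+\frac{\xi\otimes\xi}{2-|\xi|^2}.
\]
Here $|\nabla'Y_1|\le1$, and $\varphi\in H^1(\omega)$ has mean zero.

Suppose that $\cF_0$ has saddle points $(Y^\beta,\varphi^\beta)$ along a sequence $\beta\to0$. The saddle points of a functional form a product set, so strict concavity makes $\varphi^\beta$ unique. Since $\cF_0$ is invariant under rotations of $x'$, the function $\varphi^\beta$ is radial. It is bounded in $H^1$ by its Euler--Lagrange equation. Comparing $Y^\beta$ with $(x',0)$ gives
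\begin{equation}\label{eq:comp}
\frac{2c_0}\beta\int_\omega|\Pi_{Y^\beta}|^2+\frac32\int_\omega|\nabla'\varphi^\beta|^2\le\int_\omega\mathbb K(\nabla'Y_1^\beta)\nabla'\varphi^\beta\cdot\nabla'\varphi^\beta .
\end{equation}
As $|(\nabla')^2Y|=|\Pi_Y|$, a subsequence of $\nabla'Y_1^\beta$ converges a.e.\ to a constant $\xi$. Then $\varphi^\beta\to\varphi$ strongly in $H^1$, where $\varphi\ne0$ is radial and $-\Div(\mathbb K(\xi)\nabla'\varphi)=n_{\rm ch}$. Passing to the limit in \eqref{eq:comp} gives $\tr\mathbb K(\xi)\ge3$, that is, $|\xi|=1$. Thus $-\Delta\varphi-\partial_\xi^2\varphi=n_{\rm ch}$. By radial symmetry this equation holds for every unit vector $\xi$. So the Hessian of $\varphi$ is a scalar multiple of $\Id$, and is therefore constant. Then $n_{\rm ch}$ is constant, a contradiction.

Now fix $\beta$ such that $\cF_0$ has no saddle point. Three-dimensional saddle points would have values bounded above, by comparison with $\iota_\eps$ and Poincar\'e's inequality. By \cite[Theorem~4.4 and Corollary~4.5]{BGLZ}, any such sequence with $\eps\to0$ has a subsequence converging to a saddle point of $\cF_0$. So there are none for small $\eps$.
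\end{proof}

\section{Concluding remarks}\label{sec:concl}
The balance conditions in (A3) cannot be dropped. If $\av\sigma\ne0$ or $\av{t\sigma}\ne0$, then a uniform stretch of order $\eps$ or a cylindrical bending gives $\cJ_\eps\le-c/\eps$. This follows from Lemma~\ref{lem:taylor}, whose proof does not use these conditions.

Some edge condition is needed when $\sigma\ne0$, because with a free edge the flat state is not an equilibrium. The boundary layer that forms in that case is not treated here. We have also assumed compressible materials whose leading-order properties depend only on the thickness variable. As in \cite{BGLZ}, the field outside the body is neglected. Within this setting, Theorem~\ref{thm:rigidity} shows that (S) is exactly the range in which the excess energy controls the strain uniformly in the thickness.

\appendix
\section{Auxiliary tools}

\begin{theorem}[{\cite{FJM}; see \cite{CZ} for uniform constants}]\label{thm:korn}
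Let $1<m<\infty$, and let $U\subset\R^3$ be an open convex set that contains a ball of radius $r_1$ and has diameter at most $r_2$. For $u\in W^{1,m}(U;\R^3)$ there are $R\in\SO(3)$ and a skew-symmetric matrix $A$ with
\[
\|\nabla u-R\|_{L^m(U)}\le C\|\dist(\nabla u,\SO(3))\|_{L^m(U)},\qquad\|\nabla u-A\|_{L^m(U)}\le C\|\sym\nabla u\|_{L^m(U)},
\]
where $C$ depends only on $m$ and $r_2/r_1$.
\end{theorem}

\begin{theorem}[{\cite[Theorem~4.1 and proof of Theorem~6.1]{FJM}}]\label{thm:fjm}
Let $\int_\Omega y_\eps=0$, $\det\nabla y_\eps>0$ a.e., and $\|G(y_\eps)\|\le C\eps$. Then along a subsequence $y_\eps\to Y\in\cY_0$ in $H^1$, $\nabla_\eps y_\eps\to R_Y$ in $L^2$, and $\eps^{-1}G(y_\eps)\rightharpoonup g$ in $L^2$. Moreover $g_{2\times2}=s+t\Pi_Y$ for some $s\in L^2(\omega;\Sym(2))$.
\end{theorem}

In \cite{FJM} the last assertion is proved for $\eps^{-1}(R_\eps^\top\nabla_\eps y_\eps-\Id)$, with piecewise constant rotations $R_\eps$. On compact subsets of $\omega$, the symmetric part of this field differs from $\eps^{-1}G(y_\eps)$ by $O(\eps)$ in $L^1$.

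\begin{theorem}[\cite{CHM,Sneiberg}]\label{thm:interp}
Let $H^s(\omega)$ be the space of restrictions of $H^s(\R^2)$ to a bounded Lipschitz domain $\omega$, and let $\widetilde H^s(\omega)$ be the closure of $C_c^\infty(\omega)$ in $H^s(\R^2)$. Both families, $s\in\R$, are interpolation scales for the complex method and for the real method with exponent $2$. If a linear operator is bounded between two complex interpolation scales and is invertible at an interior value of the parameter, then it is invertible at all nearby values.
\end{theorem}

The last lemma is not new in substance. It combines the construction of Schmidt \cite{Schmidt} on curved regions with the corrugations used by Padilla-Garza \cite{PG} on flat regions; for the corrugation step see \cite{LP}. We include a short proof.

\begin{lemma}\label{lem:membrane}
Let $Y\in\cY_0\cap C^\infty(\overline\omega;\R^3)$, and let $O$ be the interior of $\{\Pi_Y=0\}$. The fields
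\[
\sym\nabla'z+a\Pi_Y+\tfrac12\nabla'w\otimes\nabla'w,\qquad z\in C^\infty(\overline\omega;\R^2),\quad a\in C^\infty(\overline\omega),\quad w\in C_c^\infty(O),
\]
are dense in $L^2(\omega;\Sym(2))$.
\end{lemma}

\begin{proof}
1. Let $\mathcal L$ be the closure of the space of fields $\sym\nabla'z+a\Pi_Y$, and let $\Sigma\perp\mathcal L$. Extended by zero, $\Sigma$ is divergence free in $\R^2$. So $\Sigma=\cof(\nabla')^2\chi$ for some $\chi\in H^2(\R^2)$ that vanishes outside $\omega$. Also $\Sigma:\Pi_Y=0$. On $\{\Pi_Y\ne0\}$ this says that the second derivative of $\chi$ in the direction $\ker\Pi_Y$ vanishes.

Through each point of $\{\Pi_Y\ne0\}$ passes a segment in this direction, with both ends on $\partial\omega$, on which $\nabla'Y$ is constant \cite{Pakzad}. Parametrize the nearby segments smoothly by $(r,h)\mapsto\gamma(r)+h\xi(r)$, with $\gamma$ transversal to them. Differentiating $\nu_Y(\gamma+h\xi)=\nu_Y(\gamma)$ in $r$ shows that this map is a local diffeomorphism into $\{\Pi_Y\ne0\}$. Hence the continuous function $\chi$ is affine on each segment, and so it vanishes there. By continuity $\chi=0$ on $\omega\setminus O$, and thus $\Sigma=0$ a.e.\ on $\omega\setminus O$. It follows that $\mathcal L$ contains every field that vanishes on $O$.

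2. Bounded fields are dense, and $\mathcal L$ contains the constants. So it suffices to approximate positive semidefinite fields that vanish outside $O$. Such a field is close to a finite sum $\sum_ka_k^2\,\xi_k\otimes\xi_k$ with $a_k\in C_c^\infty(O)$ and $\xi_k\in\R^2$. Put $\phi=l\,\xi_k\cdot x'$, and replace $(w,z)$ by
\[
\Big(w+\frac{2a_k}l\sin\phi,\ \ z-\frac{2a_k}l\sin\phi\,\nabla'w-\frac{a_k^2}{2l}\sin(2\phi)\,\xi_k\Big).
\]
This changes $\sym\nabla'z+\frac12\nabla'w\otimes\nabla'w$ by $a_k^2\,\xi_k\otimes\xi_k+O(1/l)$. Start from $(0,0)$ and apply this step once for each $k$, each time with $l$ large.
\end{proof}

\end{document}
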